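\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\title[Hilbert Irreducibility for Enriques surfaces]{A short proof of Hilbert Irreducibility for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
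We show that every irreducible curve on an Enriques surface in characteristic different from $2$ is horizontal for some elliptic fibration. In other words, the over-exceptional lattice vanishes.

This gives a short proof of a theorem of Gvirtz-Chen and Mezzedimi: an Enriques surface over a finitely generated field of characteristic $0$ has the weak Hilbert Property as soon as its rational points are dense and its geometric Picard group is defined over the base field, and hence always after a finite extension.
\end{abstract}

\maketitle

\section{The theorem of Gvirtz-Chen and Mezzedimi}

This note concerns the rational points of an Enriques surface which do not lift to a given finite set of covers. Throughout, $K$ denotes a finitely generated field of characteristic $0$ with algebraic closure $\ov K$, and a \emph{cover} is a finite surjective morphism from a normal integral variety.

By the Chevalley--Weil theorem, finitely many twists of the K3 cover account for all rational points of an Enriques surface. An analogue of Hilbert's Irreducibility Theorem must therefore leave out the \'etale covers.

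\begin{definition}[{Corvaja--Zannier \cite[\S2.2]{CZ}}]
A smooth projective variety $X$ over $K$ has the \emph{weak Hilbert Property} if $X(K)\setminus\bigcup_{i=1}^r\phi_i(Y_i(K))$ is Zariski-dense whenever $\phi_i\colon Y_i\to X$, $1\le i\le r$, are ramified covers. It has the \emph{Hilbert Property} if the same is true for covers of degree $>1$. Either property is \emph{potential} if it holds over a finite extension of $K$.
\end{definition}

Conjectures of Campana and Corvaja--Zannier predict the potential weak Hilbert Property for all varieties of Kodaira dimension $0$; see \cite{CDJLZ}, where abelian varieties are treated. For Enriques surfaces, potential density of rational points is due to Bogomolov and Tschinkel \cite{BT}, and the prediction was confirmed by Gvirtz-Chen and Mezzedimi \cite{GM}.

\subsection*{Main results}
We give a new proof of their theorem.

\begin{thmA}[{\cite[Theorem~A]{GM}}]
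Let $S$ be an Enriques surface over $K$. Then $S$ has the potential weak Hilbert Property.

If $S(K)$ is Zariski-dense and $\Pic(S)=\Pic(S_{\ov K})$, then the weak Hilbert Property holds over $K$ itself.
\end{thmA}

The same proof applies to K3 covers, which include all Kummer surfaces by \cite{Keum}.

\begin{corA}[\cite{GM}]
Let $X$ be a K3 surface over $K$ such that $X_{\ov K}$ is the K3 cover of an Enriques surface. Then $X$ has the potential Hilbert Property. It has the Hilbert Property if $X(K)$ is Zariski-dense and $\Pic(X)=\Pic(X_{\ov K})$.
\end{corA}

An \emph{elliptic fibration} is a morphism to $\BP^1$ whose general fibre is a smooth curve of genus $1$, and a curve is \emph{horizontal} for it if it dominates $\BP^1$. A method of Corvaja--Zannier \cite{CZ} and Demeio \cite{Demeio} disposes of every cover with a branch curve that is horizontal for some elliptic fibration. The difficulty lies in the curves which are horizontal for none. Their classes span the \emph{over-exceptional lattice} $E'(S)$ of \cite{GM}.

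It is proved in \cite[Theorem~C]{GM} that $E'(S)$ has rank at most $5$, and that it is primitive both on $S$ and on the K3 cover. A theorem of Shimada and Zhang \cite{SZ} then shows that removing these curves does not change the fundamental group. That proof uses the existence of $4$-sequences and the list of triangle graphs from \cite{MMV}, the classification of Enriques surfaces with finite automorphism group, and a study of overlattices of root lattices. The sequel \cite{GM2} establishes the potential Hilbert Property for all K3 surfaces with two elliptic fibrations over number fields, but it builds on \cite{GM} and enlarges the base field.

We show that the troublesome curves do not exist. This appears to be new, and it makes all of the ingredients just listed unnecessary.

\begin{thmB}
Let $S$ be an Enriques surface over an algebraically closed field of characteristic different from $2$. Every irreducible curve on $S$ is horizontal for some elliptic fibration. Equivalently, $E'(S)=0$.
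\end{thmB}

\subsection*{Strategy and outline}
Section~\ref{sec:general} lists the textbook facts we use and explains how a root of $\mathbf E_8$ produces a new half-fibre. In Section~\ref{sec:half} this proves Theorem~B for components of half-fibres. Any other curve is treated in Section~\ref{sec:over} by a minimality argument: a counterexample would lead to two disjoint fibres of different elliptic fibrations on the K3 cover. Section~\ref{sec:arith} deduces Theorem~A from Theorem~B and the theorems of Faltings and Merel. The ideas in that section are known, but we include full proofs. No result of \cite{GM}, \cite{GM2}, \cite{MMV} or \cite{Demeio} is assumed.

\section{Generalities about Enriques surfaces}\label{sec:general}

In Sections~\ref{sec:general}--\ref{sec:over}, $S$ is as in Theorem~B. We use the same letter for a divisor and its class in $\Num(S)$, write $\equiv$ for numerical equivalence, and take degrees with respect to a fixed ample class. Root lattices are negative definite, and a \emph{root} is a class of square $-2$. We call a class \emph{isotropic} if it is primitive, of square $0$ and of positive degree.

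Besides Kodaira's list of singular fibres and Zariski's lemma, we use the following facts. For the first three, see \cite[VIII.15--17]{BHPV} or \cite{CDL}, in particular \cite[Corollary~2.2.9, Theorem~4.10.3]{CDL}.

\begin{enumerate}
\item[(F1)] We have $\Num(S)\cong\mathbf U\oplus\mathbf E_8$, so the orthogonal complement of any hyperbolic plane is isometric to $\mathbf E_8$. Distinct isotropic classes have positive product. An irreducible curve $C$ with negative square, or with negative product against an isotropic class, is a $(-2)$-curve. The reflection $s_C(x)=x+(x.C)C$ then permutes the isotropic classes.

\item[(F2)] Isotropic classes are effective. An effective divisor $F$ is nef and isotropic if and only if it is a \emph{half-fibre}, which means that $2F$ is one of the two multiple fibres of an elliptic fibration $|2F|$. A half-fibre is reduced, and it is either irreducible or a cycle of $(-2)$-curves. Any extended Dynkin diagram of $(-2)$-curves is the support of a fibre of an elliptic fibration.

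\item[(F3)] Let $p\colon\widetilde S\to S$ be the K3 cover and $G\in|2F|$ a non-multiple fibre. Then $p^*G$ is the sum of two disjoint copies of $G$, each numerically equivalent to $p^*F$.

\item[(F4)] Let $n\le8$, and let $C_1,\dots,C_{n-1}$ be a chain of roots of type $\mathbf A_{n-1}$ in $\mathbf E_8$. There is a basis $\varepsilon_1,\dots,\varepsilon_8$ of $\mathbf E_8\otimes\BQ$ with $\varepsilon_i.\varepsilon_j=-\delta_{ij}$ such that $C_i=\varepsilon_i-\varepsilon_{i+1}$ and all $\pm\varepsilon_i\pm\varepsilon_j$ lie in $\mathbf E_8$.
\end{enumerate}

Fact (F4) restates part of \cite[Table~11]{Dynkin}. Up to isometry, $\mathbf E_8$ contains one copy of $\mathbf A_{n-1}$ for $n\le7$ and two copies of $\mathbf A_7$. The latter come from the standard inclusion $\mathbf A_7\subset\mathbf D_8$ and the two even unimodular overlattices of $\mathbf D_8$.

Half-fibres exist, because an isotropic class of minimal degree is nef. A \emph{special bisection} of a half-fibre $F$ is a $(-2)$-curve $B$ with $F.B=1$. The next two lemmas are standard reflection arguments, in the style of \cite{Cossec}.

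\begin{lemma}\label{lem:reflect}
Let $f,g$ be isotropic classes with $f.g=1$, and let $C$ be an irreducible curve with $g.C<0<f.C$. Then $C\equiv g-f$.
\end{lemma}
\begin{proof}
By (F1), we have $0\le s_C(g).f=1+(g.C)(f.C)$. Hence $g.C=-1$ and $s_C(g).f=0$, so that $f=s_C(g)=g-C$.
\end{proof}

Let $L\cong\mathbf E_8$ be the complement of a hyperbolic plane. A root $\alpha\in L$ is \emph{dominant} if $\alpha.C\le0$ for every $(-2)$-curve $C\in L$.

\begin{lemma}\label{lem:new}
\leavevmode
\begin{enumerate}
\item Let $F_1,F_2$ be half-fibres with $F_1.F_2=1$, and let $\alpha\in\langle F_1,F_2\rangle^\perp$ be a dominant root. Then $F_1+F_2-\alpha$ is the class of a half-fibre, unless $F_1-\alpha$ or $F_2-\alpha$ is the class of a $(-2)$-curve.
\item Let $B$ be a special bisection of $F$, and let $\alpha\in\langle F,B\rangle^\perp$ be a dominant root. Then $2F+B-\alpha$ is the class of a half-fibre, unless $F-\alpha$ is the class of a $(-2)$-curve.
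\end{enumerate}
\end{lemma}
\begin{proof}
Let $(f_1,f_2)$ be $(F_1,F_2)$ or $(F,F+B)$ respectively. The class $g=f_1+f_2-\alpha$ is isotropic, with $g.f_1=g.f_2=1$. Suppose that $g.C<0$ for a $(-2)$-curve $C$. In case (2) we have $C\ne B$, because $g.B=0$. So in both cases $f_1.C$ and $f_2.C$ are non-negative, and they do not both vanish as $\alpha$ is dominant. Lemma~\ref{lem:reflect} gives $C\equiv f_1-\alpha$ or $C\equiv f_2-\alpha$. In case (2) the second option is excluded by $(f_2-\alpha).B=-1$.
\end{proof}

\section{Components of half-fibres}\label{sec:half}

Fix a half-fibre $F=C_0+\dots+C_{n-1}$ with $n\ge1$ components, indexed by $\BZ/n$ in cyclic order. We say that a class $x$ is \emph{attached} to $C_j$ if $x.C_i=\delta_{ij}$ for all $i$. Every special bisection of $F$ is attached to some component.

\begin{lemma}\label{lem:attached}
We have $n\le9$. If $n\le7$, then every component of $F$ has a half-fibre or a special bisection attached to it. If $n\ge8$, this holds for at least one of any three consecutive components.
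\end{lemma}
\begin{proof}
Note that $x-\frac12x^2F$ is isotropic whenever $x.F=1$. So if some class is attached to $C_j$, we can choose an isotropic class $g$ of minimal degree attached to $C_j$. If $g$ is nef, it is the class of a half-fibre. Otherwise $g.C<0$ for a $(-2)$-curve $C$. This curve is not a component of $F$. Nor is it disjoint from $F$, for then $s_C(g)$ would contradict minimality. Thus $F.C>0$, and by Lemma~\ref{lem:reflect} the curve $C\equiv g-F$ is a special bisection attached to $C_j$.

It remains to find attached classes. As $\Num(S)$ is unimodular, there are isotropic classes $f$ with $f.F=1$. One of minimal degree satisfies $f.C_i\ge0$ for all $i$, so it is attached to a component, say $C_0$. The lattice $L=\langle F,f\rangle^\perp\cong\mathbf E_8$ contains $A=\langle C_1,\dots,C_{n-1}\rangle\cong\mathbf A_{n-1}$, whence $n\le9$. The index $d$ of $A$ in its saturation satisfies $d^2\mid n$. Therefore $d\le3$, and $d=1$ for $n\le7$ because there is no even unimodular lattice of rank $3$.

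Since $L$ is unimodular, its image in $A^\vee$ has index $d$, and this image contains $A$. Under $A^\vee/A\cong\BZ/n$, the dual basis vector to $C_j$ maps to $j$. So for each multiple $j$ of $d$ with $0<j<n$, there is $y\in L$ with $y.C_i=\delta_{ij}$ for $0<i<n$. Then $f+y$ is attached to $C_j$.
\end{proof}

\begin{lemma}\label{lem:bisection}
Let $B$ be a special bisection attached to $C_0$.
\begin{enumerate}
\item If $n\le4$, then a half-fibre is attached to $C_0$.
\item If $n\ge5$, then $n\le8$, a half-fibre is attached to $C_2$, and a special bisection disjoint from $B$ is attached to $C_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n=9$, the curves $B,C_{-3},\dots,C_3$ support a divisor of type $III^*$ whose product with $C_4$ is $1$. It would be a half-fibre, which (F2) forbids. So $n\le8$, and we may use the coordinates (F4) for the chain $C_1,\dots,C_{n-1}$ in $L=\langle F,B\rangle^\perp$.

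Let $W$ be the group generated by the reflections in the $(-2)$-curves disjoint from $F$ and $B$. It is finite and fixes $B$ and every $C_i$. For a root $\alpha\in L$, choose $\alpha^+$ of maximal degree in the orbit $W\alpha$. If $\alpha.C_i\le0$ for $0<i<n$, then $\alpha^+$ is dominant.

(1) The roots $\alpha=\pm\varepsilon_i\pm\varepsilon_j$ with $5\le i<j\le8$ form a system of type $\mathbf D_4$ orthogonal to all components of $F$. The classes $2F+B-\alpha^+$ are attached to $C_0$. Suppose that none of them is a half-fibre. By Lemma~\ref{lem:new}, each $F-\alpha^+$ is then a component of some fibre $G\in|2F|$. The group $\Lambda_G\subset\Num(S)$ generated by the components of $G$ is stable under $W$, so it contains $F-\alpha$.

Since $(F-\alpha).(F-\beta)=\alpha.\beta$ and $\mathbf D_4$ is irreducible, $G$ is the same for all these roots. Choosing $\alpha,\beta$ such that $\alpha+\beta$ is a root, we get
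\[
F=(F-\alpha)+(F-\beta)-(F-\alpha-\beta)\in\Lambda_G .
\]
By Zariski's lemma $G$ is a multiple fibre, so $\Lambda_G/\BZ F\cong\mathbf A_m$ for some $m$ by (F2). This lattice now contains $\mathbf D_4$, which is impossible: no root of $\mathbf A_m$ has non-zero product with three mutually orthogonal roots.

(2) Take $\alpha=\varepsilon_1+\varepsilon_2$. It satisfies $\alpha.C_2=-1$ and $\alpha.C_0=1$, and is orthogonal to the other $C_i$. As $(F-\alpha^+).C_0=-1$, the class $F-\alpha^+$ is not that of an irreducible curve. By Lemma~\ref{lem:new} there is a half-fibre $F'\equiv2F+B-\alpha^+$. It is attached to $C_2$ and orthogonal to $B$.

The curves $B$ and $C_i$, $i\ne2$, therefore lie in one fibre $G\in|2F'|$. Since $G.C_2=2$, the components $C_1$ and $C_3$ have multiplicity $1$ in $G$, and $C_2$ meets no other component. In the dual graph of $G$, the vertex $C_1$ of multiplicity $1$ is adjacent to the branch vertex $C_0$, so $G$ is of type $I_m^*$. Hence $C_3$ is a leaf, and its neighbour $C_4\ne C_0$ is the second branch vertex. The other leaf at $C_4$ is the required special bisection.
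\end{proof}

These two lemmas recover, in particular, the result of Cossec \cite{Cossec} that $S$ has half-fibres $F_1,F_2$ with $F_1.F_2=1$.

\begin{proposition}\label{prop:half}
Every component $R$ of a half-fibre $F$ is horizontal for some elliptic fibration.
\end{proposition}
\begin{proof}
Suppose first that $n\le7$, and let $R=C_0$. We show that a half-fibre is attached to $C_0$. By Lemma~\ref{lem:attached} we may assume that a special bisection is. For $n\le4$ we conclude by Lemma~\ref{lem:bisection}(1). For $5\le n\le7$, repeated use of Lemma~\ref{lem:bisection}(2) attaches half-fibres to $C_2,C_6,C_{10}$ and $C_{14}$, and one of these is $C_0$.

Suppose next that $n\ge8$ and that $F$ has a special bisection. By Lemma~\ref{lem:bisection}(2) we have $n=8$, and $S$ contains the following configuration, familiar from the surfaces of Barth and Peters \cite{BP}.
\[
\begin{tikzpicture}[scale=0.7,
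  nodal/.style={circle,draw,fill=white,inner sep=0pt,minimum width=4pt}]
\node (c0) at (180:1.6) [nodal,label=above left:{\scriptsize$C_0$}] {};
\node (c1) at (135:1.6) [nodal,label=above:{\scriptsize$C_1$}] {};
\node (c2) at (90:1.6) [nodal,label=above:{\scriptsize$C_2$}] {};
\node (c3) at (45:1.6) [nodal,label=above:{\scriptsize$C_3$}] {};
\node (c4) at (0:1.6) [nodal,label=above right:{\scriptsize$C_4$}] {};
\node (c5) at (-45:1.6) [nodal] {};
\node (c6) at (-90:1.6) [nodal] {};
\node (c7) at (-135:1.6) [nodal] {};
\node (b0) at (180:3) [nodal] {};
\node (b4) at (0:3) [nodal] {};
\draw (b0)--(c0)--(c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c7)--(c0) (c4)--(b4);
\end{tikzpicture}
\]
By symmetry we may take $R$ to be $C_0$, $C_1$ or $C_2$. Deleting $R$ leaves a diagram $\widetilde{\mathbf E}_7$ (and an isolated vertex), $\widetilde{\mathbf E}_8$ or $\widetilde{\mathbf D}_8$ respectively. The corresponding fibre meets $R$ without containing it.

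Suppose finally that $n\ge8$ and that $F$ has no special bisection. By Lemma~\ref{lem:attached}, we can number the components so that a half-fibre $F'$ is attached to $C_0$ and $R\in\{C_{-1},C_0,C_1\}$. Let $G\in|2F'|$ be the fibre containing the chain $C_1,\dots,C_{n-1}$. As $G.F=2$ and there is no special bisection, $G$ has a component $D$ with $D.F=2$. It is disjoint from $C_0$, since $C_1$ and $C_{-1}$ already account for $G.C_0=2$. So $D$ meets the chain twice, which forces $G$ to be a cycle in which $D$ joins $C_1$ to $C_{-1}$. The cycle $C_{-1}+C_0+C_1+D$ has product $1$ with $F'$. It is thus a half-fibre with four components containing $R$, and the first case applies.
\end{proof}

\section{Vanishing of the over-exceptional lattice}\label{sec:over}

Recall from \cite{Artin} that the \emph{fundamental cycle} of a connected negative definite configuration $T$ of $(-2)$-curves is the smallest non-zero effective divisor $Z$ supported in $T$ such that $Z.C\le0$ for all components $C$ of $T$. It has support $T$ and square $-2$. If $T$ lies in a fibre $G$, then $Z\le G$, because the part of $G$ supported in $T$ satisfies the same inequalities.

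The triple $(F_1,F_2,F_3)$ constructed below is a special $3$-sequence in the sense of Cossec \cite{Cossec}. Relation \eqref{eq:triangle} for such triples appears in \cite[\S3]{MMV}, as does the geometric reason for our final contradiction: the divisors $Z_i$ map to the sides of a triangle on the Cayley cubic. We argue directly.

\begin{proof}[Proof of Theorem B]
Assume that an irreducible curve $R$ is orthogonal to all half-fibres. By Proposition~\ref{prop:half}, no half-fibre contains $R$.

For half-fibres $F_1,F_2$ with $F_1.F_2=1$, the irreducible curves orthogonal to both form a negative definite configuration of $(-2)$-curves. Let $T(F_1,F_2)$ be its connected component containing $R$. Choose the pair so that $T_3=T(F_1,F_2)$ has as few components as possible, and let $Z_3$ be the fundamental cycle of $T_3$. It is a dominant root. We cannot have $F_i\equiv Z_3+C$ for a $(-2)$-curve $C$, since $Z_3+C$ would be a half-fibre containing $R$. So Lemma~\ref{lem:new}(1) provides a half-fibre
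\[
F_3\equiv F_1+F_2-Z_3,\qquad F_1.F_3=F_2.F_3=1 .
\]
Let $G_i\in|2F_i|$ be the fibre containing $R$, and set
\begin{align*}
T_1&=T(F_2,F_3), & Z_1&=G_2-Z_3\equiv F_2+F_3-F_1,\\
T_2&=T(F_1,F_3), & Z_2&=G_1-Z_3\equiv F_1+F_3-F_2.
\end{align*}

We claim that the effective divisor $Z_1$ has support $T_1$. As $F_3.Z_3=2$, we have $T_1\neq T_3$, and so $T_1\not\subseteq T_3$ by minimality. Hence $F_1$ is not orthogonal to all components of $T_1$. For these components $C$ we thus have $Z_1.C=-F_1.C\le0$, with at least one strict inequality. Since $T_1$ is connected, it follows that the support of $Z_1$ contains $T_1$. On the other hand, $Z_1$ is orthogonal to the nef classes $F_2$ and $F_3$, so all its components lie in the even negative definite lattice $\langle F_2,F_3\rangle^\perp$. Its support is connected because $Z_1^2=-2$. This proves the claim.

In the same way, $Z_2$ has support $T_2$. Therefore $Z_1+Z_2\equiv2F_3$ is supported in $G_3$, and equals $G_3$ by Zariski's lemma. We have found connected divisors $Z_1,Z_2,Z_3$, all containing $R$, such that
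\begin{equation}\label{eq:triangle}
G_k=Z_i+Z_j\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}

Now pass to the K3 cover, and let $R',R''$ be the two curves over $R$. The fibres $G_k$ are not multiple, so by (F3) each lifts to two disjoint copies $G_k'\supset R'$ and $G_k''\supset R''$. Accordingly, each $Z_i$ lifts to two disjoint copies $Z_i'\supset R'$ and $Z_i''\supset R''$. Given any $i,j$, pick $k\notin\{i,j\}$. By connectedness $Z_i'\le G_k'$ and $Z_j''\le G_k''$, so $Z_i'$ and $Z_j''$ are disjoint. We obtain the contradiction
\[
2=p^*F_1.p^*F_2=G_1'.G_2''=(Z_2'+Z_3').(Z_1''+Z_3'')=0.\qedhere
\]
\end{proof}

\section{Elliptic fibrations and rational points}\label{sec:arith}

We use two arithmetic theorems. First, a smooth projective geometrically integral curve of genus $\ge2$ over $K$ has finitely many $K$-points \cite{Faltings}. Second, there is an integer $N=N(K)>0$ which kills the torsion subgroup of $E(K)$ for every elliptic curve $E$ over $K$. For number fields this is Merel's theorem \cite{Merel}, with $N$ depending only on the degree. If $K$ has degree $d$ over $\BQ(t_1,\dots,t_s)$, specialise the $t_i$ to rational values at which $E$ has good reduction. This preserves the order of a torsion point and leads to a number field of degree at most $d$.

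Let $X$ be a smooth projective geometrically integral surface over $K$ and $\pi\colon X\to\BP^1_K$ an elliptic fibration. Fix an ample divisor $H$, of degree $m$ on the fibres. For a point $P$ on a smooth fibre $E$, put
\[
\psi(P)=[mP-H|_E]\in\Pic^0(E).
\]
This defines a morphism from the union of the smooth fibres to the relative Jacobian, non-constant on each fibre. So the condition $N\psi(P)\ne0$ defines a dense open subset $X_\pi\subset X$, and
\begin{equation}\label{eq:infinite}
\text{each point of $X_\pi(K)$ lies on a smooth fibre $E$ with $E(K)$ infinite.}
\end{equation}
This use of Merel's theorem can be found in \cite{vL} and \cite{Demeio}. The next proposition is the argument of \cite{CZ} and \cite{Demeio}, arranged as an induction on the number of covers.

\begin{proposition}\label{prop:covers}
Assume that $X(K)$ is Zariski-dense. Let $\phi_i\colon Y_i\to X$, $1\le i\le r$, be covers, each having a branch curve that is horizontal for some elliptic fibration $X\to\BP^1_K$, which may depend on $i$. Then $\Omega_r=X(K)\setminus\bigcup_{i\le r}\phi_i(Y_i(K))$ is Zariski-dense.
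\end{proposition}
\begin{proof}
By induction we may assume that $\Omega_{r-1}$ is dense. Let $\pi$ be the fibration given for $\phi_r$. The generic fibre of $\pi\circ\phi_r$ is integral and ramified over that of $\pi$. Its geometric components are conjugate, so they are all ramified and have genus $\ge2$. As the $Y_i$ have finitely many singular points, there is a dense open $U\subset\BP^1_K$ over which all the $\pi\circ\phi_i$ are smooth. Over $U$, every geometric component of a fibre of $\pi\circ\phi_r$ has genus $\ge2$.

Take $P\in\Omega_{r-1}\cap X_\pi\cap\pi^{-1}(U)$, and let $E$ be the fibre through $P$, with $P$ as origin. By \eqref{eq:infinite}, the group $\Gamma=M\cdot E(K)$ is infinite, where $M=(\max_i\deg\phi_i)!$. Let $D$ be a component of one of the smooth curves $\phi_i^{-1}(E)$ with $D(K)\ne\varnothing$. It is geometrically integral and dominates $E$. If $D$ has genus $\ge2$, then $D(K)$ is finite. Otherwise $D$ has genus $1$ and $i<r$. In that case $D\to E$ is a translate of an isogeny of degree dividing $M$, so $\phi_i(D(K))$ is stable under translation by $\Gamma$. This set does not contain the origin $P$, so it is disjoint from $\Gamma$.

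Hence all but finitely many points of $\Gamma$ lie in $\Omega_r$, and the closure of $\Omega_r$ contains $E$. In particular it contains $P$, and the points $P$ under consideration are dense.
\end{proof}

Potential density, known from \cite{BT}, also follows from \eqref{eq:infinite}; compare \cite{vL}.

\begin{lemma}\label{lem:dense}
If $X$ has two elliptic fibrations $\pi,\pi'$ with different fibres, then its rational points are Zariski-dense over a finite extension of $K$.
\end{lemma}
\begin{proof}
Every elliptic curve over $\ov K$ has points of infinite order \cite[Theorem~10.1]{FJ}. A smooth fibre of $\pi$ therefore contains infinitely many $\ov K$-points $P$ with $\psi(P)$ of infinite order. Choose one lying on a smooth fibre $E'$ of $\pi'$, and enlarge $K$ so that $P$ is rational and $E'(K)$ is infinite. Whatever the new value of $N$, the open set $X_\pi$ contains $P$, and hence almost all of $E'(K)$. As $E'$ is horizontal for $\pi$, \eqref{eq:infinite} yields infinitely many fibres of $\pi$ with infinitely many rational points.
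\end{proof}

\begin{proof}[Proof of Theorem A]
If $\Pic(S)=\Pic(S_{\ov K})$, then every elliptic fibration of $S_{\ov K}$ descends to a morphism $S\to\BP^1_K$, being given by a complete linear system. By purity of the branch locus, a ramified cover of $S$ is branched along a curve. By Theorem~B, this curve is horizontal for one of these fibrations. So if $S(K)$ is dense, Proposition~\ref{prop:covers} gives the weak Hilbert Property.

Both hypotheses hold over a finite extension of $K$. Indeed, $\Pic(S_{\ov K})$ is finitely generated, and Lemma~\ref{lem:dense} applies because Theorem~B provides at least two elliptic fibrations.
\end{proof}

\begin{proof}[Proof of Corollary A]
Elliptic fibrations on an Enriques surface induce elliptic fibrations on its K3 cover. So the conclusion of Theorem~B holds for $X_{\ov K}$, and the preceding proof applies to $X$. Since $X_{\ov K}$ is simply connected, an \'etale cover of degree $>1$ is not geometrically connected and has no rational points.
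\end{proof}

\begin{remark}
Proposition~\ref{prop:covers} and Lemma~\ref{lem:dense} also give the conclusions of Corollary~A for the two classes of K3 surfaces in \cite[Theorem~B]{GM}. For geometric Picard rank $\rho\ge6$ outside a finite list of lattices, every curve is horizontal for some elliptic fibration by \cite[Theorems~4.1 and~4.4]{Nikulin}, as observed in \cite{GM}.

For $\rho\le9$ and two elliptic fibrations, one can use orbifold Euler numbers over $\BC$, in the spirit of \cite{CKO}. At most seven curves are horizontal for neither fibration. Contract them to rational double points $x$, with $r_x$ exceptional curves and local fundamental group $\Gamma_x$. The resulting surface has orbifold Euler number
\[
24-\sum_x\Big(r_x+1-\frac1{|\Gamma_x|}\Big)\ \ge\ 24-\frac32\sum_x r_x\ >\ 12 .
\]
A cover of it branched only at the points $x$ has rational double points and trivial canonical class, so its orbifold Euler number is at most $24$. As this number is multiplicative in such covers, the degree is $1$. Hence Proposition~\ref{prop:covers} applies to all geometrically integral covers of degree $>1$, and the other covers have no rational points.
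\end{remark}

\end{document}
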